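\documentclass{llncs}
\usepackage{amsmath,amssymb,boxedminipage}
\def\R{{\mathbb R}}
\newcommand{\NP}{{\sf NP}}
\begin{document}
\title{The Stable Fixtures Problem with\\ Imperfectly Transferable Payments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the stable fixtures problem with payments, every vertex of a graph may enter a bounded number of partnerships, and two partners split the value of their edge as they please. Bir\'o, Kern, Paulusma and Wojuteczky proved that this problem can be solved in polynomial time. We remove the assumption that utility can be transferred freely and without loss. In our model each edge has a \emph{menu} of payoff pairs, which may be any finite union of line segments. This covers taxes, bounded payments and fixed contracts, as well as the stable fixtures problem without payments. We obtain three results.
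\begin{itemize}
\item We characterize the instances that have a stable solution in terms of an arbitrary fractional solution. This extends the known characterization by linear programming to a setting without an objective function.
\item We give an exact polynomial-time algorithm that finds a stable solution or reports that none exists. It needs no assumption on the graph, the capacities or the slopes, and no continuity or non-degeneracy assumption.
\item We deduce that the original problem, with $m$ edges and integer values at most $W$, can be solved in randomized time $m^{1+o(1)}\log W$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{s-intro}

Suppose that a number of soccer clubs arrange friendly matches, and that each club has room for only a few of them. Two clubs that meet must agree on the division of the proceeds. Money that moves from one club to the other is rarely worth the same to both. It may be taxed at a rate that depends on the amount and on the countries involved. A league may cap appearance fees, and some clubs only sign standard contracts. Can we still decide efficiently whether there is a schedule, together with a contract for each match, from which no two clubs wish to deviate?

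Bir\'o, Kern, Paulusma and Wojuteczky~\cite{BKPW} showed that we can if money moves freely. Irving and Scott~\cite{IS07} showed that we can if it does not move at all and preferences are strict. We show that we can for all piecewise linear ways of moving it.

\subsection{Our Model}\label{s-model}

A \emph{menu game} is a triple $(G,b,C)$. Here $G=(N,E)$ is a simple graph with $n$ vertices, called \emph{players}, $m$ edges and no isolated vertices, and $b(i)\geq 1$ is the integer \emph{capacity} of player~$i$. The \emph{menu} $C(ij)\subseteq\R_+^2$ of an edge $ij$ is a non-empty union of finitely many closed line segments with rational endpoints. A segment may be a single point. The two coordinates of a point of $C(ij)$ are the payoffs of $i$ and $j$ under one possible contract. A point $z$ \emph{dominates} a point $z'$ if $z\geq z'$ and $z\neq z'$.

A \emph{$b$-matching} is a set $M\subseteq E$ with at most $b(i)$ edges at each player~$i$. If there are exactly $b(i)$, then $i$ is \emph{saturated}. A \emph{solution} $(M,p)$ consists of a $b$-matching $M$ and, for each $ij\in M$, a point $(p(i,j),p(j,i))\in C(ij)$ that no other point of $C(ij)$ dominates. As in~\cite{BKPW}, the \emph{utility} $u_p(i)$ is $\min\{p(i,j): ij\in M\}$ if $i$ is saturated, and $0$ otherwise. An edge $ij\in E\setminus M$ \emph{blocks} $(M,p)$ if some point of $C(ij)$ dominates $(u_p(i),u_p(j))$. A solution without blocking edges is \emph{stable}.

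\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{Stable Fixtures with Menus} (SFM)\\[2pt]
\begin{tabular}{r p{0.8\textwidth}}
\textit{~~~~Instance:} & a menu game $(G,b,C)$, with all numbers in binary\\
\textit{Task:} & find a stable solution, or report that there is none.
\end{tabular}
\end{boxedminipage}
\end{center}

If $C(ij)$ is the segment from $(0,w(ij))$ to $(w(ij),0)$, then $ij$ blocks exactly when $u_p(i)+u_p(j)<w(ij)$. This is \textsc{Stable Fixtures with Payments} (SFP), the problem of~\cite{BKPW}. If every menu is one point, and every player receives distinct positive payoffs from her different edges, we obtain the stable fixtures problem of~\cite{IS07}. Hence SFM contains all eight models tabulated in~\cite{BKPW}, and different edges may now follow different models.

We assume throughout that $b(i)$ is at most the degree of $i$. Lowering $b(i)$ to the degree changes $u_p(i)$ only when all edges at $i$ are in $M$, so it does not affect stability.

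\medskip
\noindent
{\it Example 1.} Take a triangle on players $1,2,3$ with $b\equiv1$, $w(12)=4$ and $w(13)=w(23)=3$. This instance of SFP has no stable solution. If $12\in M$, then players $1$ and $2$ would each need at least $3$, and otherwise $12$ blocks. Now suppose that the proceeds of $13$ and $23$ go to player~$3$, and that a third of whatever she passes on is lost in tax. For $i=1,2$ the menu of $i3$ becomes the segment from $(0,3)$ to $(2,0)$. Then $M=\{12\}$ with payoffs $(2,2)$ is stable.

\begin{remark}\label{r-weak}
One could instead let an edge block only if both players gain strictly. The two definitions agree in the two special cases above. They also agree whenever each menu is a continuous, strictly decreasing curve that joins the two axes. In general, however, the alternative definition leads to an \NP-hard problem, already for $b\equiv1$ and one-point menus, since this is the stable roommates problem with ties~\cite{Ro90}.
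\end{remark}

\subsection{Known Results}\label{s-known}

We group earlier work by the menus that it allows; see also Table~\ref{t-known}.

\medskip
\noindent
{\it No payments.} With strict preferences, polynomial-time algorithms are known for bipartite graphs~\cite{GS62,BB00} and for general graphs~\cite{Ir85,IS07}. For $b\equiv1$, Tan~\cite{Ta91} characterized the solvable instances by means of half-integral solutions. In the presence of ties our notion of stability is called strong stability, and the case $b\equiv1$ is again solvable in polynomial time~\cite{Ku16}.

\medskip
\noindent
{\it Free payments.} Sotomayor~\cite{So92} proved that bipartite instances of SFP always have a stable solution. For general graphs, Bir\'o et al.~\cite{BKPW} proved that one exists if and only if the linear relaxation of the maximum weight $b$-matching problem has an integral optimum, and they solved SFP in $O(n^2m\log(n^2/m))$ time. Polynomial-time solvability also follows from~\cite{FGK13}; see the survey~\cite{BBJPY23}. For integer values at most $W$, the weighted matching computations in~\cite{BKPW} can be done in $\tilde O(mn^{2/3}\log W)$ time by the algorithm of Duan, He and Zhang~\cite{DHZ20}.

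\medskip
\noindent
{\it Bounded payments.} Eriksson and Karlander~\cite{EK00} and Fujishige and Tamura~\cite{FT07} studied markets that combine fixed and flexible contracts. Their markets are bipartite, and transfers are lossless.

\medskip
\noindent
{\it Imperfect transfers.} For bipartite graphs with $b\equiv 1$ and continuous menus, Demange and Gale~\cite{DG85} proved that the stable payoffs form a lattice, and Alkan~\cite{Al89} gave a finite procedure for piecewise linear utilities. For such two-sided one-to-one markets, D\"utting, Henzinger and Weber~\cite{DHW15} gave an ascending mechanism that also allows discontinuities, and they state a polynomial bound on its running time. Later work on the closely related rent division problem gives an approximation scheme for arbitrary slopes~\cite{ABR19} and an exact polynomial-time algorithm for a bounded number of slopes~\cite{Ve22}. We use none of these bounds. For general graphs with $b\equiv1$ and continuous menus, Alkan and Tuncay~\cite{AT14} proved the existence of half-integral stable outcomes and studied their structure.

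\begin{table}
\centering
\small
\begin{tabular}{|l|l|l|}
\hline
menus & bipartite graphs & general graphs\\
\hline
one point, no ties & \cite{GS62,BB00} & \cite{Ir85,IS07}\\
free payments & \cite{So92} & \cite{BKPW,FGK13}\\
bounded payments & \cite{EK00,FT07} & {\bf Theorem~\ref{t-main}}\\
arbitrary segments & \cite{Al89,DHW15,ABR19,Ve22} for $b\equiv1$ & {\bf Theorem~\ref{t-main}}\\
\hline
\end{tabular}
\vspace*{3mm}
\caption{Algorithms for finding stable solutions. Theorem~\ref{t-main} covers all eight entries, for arbitrary capacities.}\label{t-known}
\end{table}

\subsection{Our Results}\label{s-our}

Our main result, Theorem~\ref{t-main}, is that SFM can be solved in polynomial time. To the best of our knowledge this was not known for general graphs even with bounded lossless payments, nor for arbitrary slopes and capacities even on bipartite graphs.

The method of~\cite{BKPW} relies on the fact that stable solutions maximize total value. This fails for menus. In Section~\ref{s-char} we give a substitute: if a stable solution exists, then every fractional solution can be rounded to one (Theorem~\ref{t-char}). It remains to find a fractional solution.

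The key step, in Section~\ref{s-lift}, raises prices as far as possible in a network whose edges have arbitrary slopes. As prices rise, the matching has to change along cycles, and the product of the slopes changes monotonically. This observation goes back to work on one-to-one markets~\cite{Al89,ABR19}, but a single change may alter the product by an exponentially small amount. We therefore do not trace the changes one by one. Instead, we solve a linear program in which all slopes are slightly relaxed, move halfway to its optimum, and repair the errors there. After rescaling, all nearly tight edges at the halfway point have slope close to~$1$, so ordinary minimum cost flows suffice for the repair.

In Section~\ref{s-eq} we deal with breakpoints and jumps. In Section~\ref{s-solve} we pass from bipartite to general graphs, using the duplicated instance of~\cite{BKPW} and a median argument related to Feder's treatment of stable roommates~\cite{Fe92}. In Section~\ref{s-sfp} we combine our characterization with recent flow and matching algorithms to solve SFP itself in almost-linear time (Theorem~\ref{t-sfp}). Section~\ref{s-con} lists open problems.

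\section{Preliminaries}\label{s-prelim}

We need four known lemmas. The first follows from the polynomial solvability of linear programming and the usual bounds on the size of vertices and optimal values~\cite{Sc86}. For (ii), minimize the largest violation. For (iii), maximize the smallest slack, capped at~$1$.

\begin{lemma}[\cite{Sc86}]\label{l-lp}
There is a polynomial $q$ such that the following holds for every system of rational linear inequalities of encoding length at most $L$.
\begin{itemize}
\item[(i)] Linear programs over the system can be solved in polynomial time, and every vertex has encoding length at most $q(L)$.
\item[(ii)] If some point violates no inequality by more than $2^{-q(L)}$, then the system is feasible.
\item[(iii)] If some feasible point satisfies certain inequalities strictly, then some feasible point satisfies all of these with slack at least $2^{-q(L)}$.
\end{itemize}
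\end{lemma}

We will work with orientations of loopless multigraphs. We write $uv$ for an edge oriented from $u$ to $v$, and we regard parallel edges as distinct. Suppose that two orientations $O$ and $O'$ have the same out-degrees. Then the arcs of $O$ that are reversed in $O'$ decompose into directed cycles. Consequently, every vertex set has equally many outgoing arcs in $O$ and $O'$, and equally many incoming arcs.

The next lemma describes a minimum cost flow problem with unit capacities. The successive shortest path algorithm solves it by adding, subtracting and comparing costs, so it can also be run multiplicatively.

\begin{lemma}\label{l-orient}
Let both directions of every edge of a multigraph have rational weights. Among the orientations with the same out-degrees as a given one, we can find one of maximum total weight in polynomial time. If the weights are positive, we can also find one that minimizes their product in polynomial time.
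\end{lemma}

An \emph{$f$-factor} of a graph is a spanning subgraph in which every vertex $v$ has degree~$f(v)$. The second statement of Lemma~\ref{l-factor}, which comes from a recent preprint, and Lemma~\ref{l-flow} are used only in Section~\ref{s-sfp}.

\begin{lemma}[\cite{Ga83,OA26}]\label{l-factor}
We can find an $f$-factor of a simple graph, or decide that none exists, in deterministic polynomial time. For a graph with $k$ vertices and edges in total, a randomized algorithm does so in $k^{1+o(1)}$ time with success probability at least $2/3$.
\end{lemma}

\begin{lemma}[\cite{BCK23,BNW22}]\label{l-flow}
Consider a digraph with $k$ vertices and arcs in total, integer capacities at most $k$, and integer costs $c$ of absolute value at most $W\geq2$. In expected time $k^{1+o(1)}\log W$ we can find an integral minimum cost circulation and potentials $\pi$ with $c(uv)+\pi(u)-\pi(v)\geq0$ on all residual arcs.
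\end{lemma}

\section{Stable Fixtures with Menus}\label{s-sfm}

\subsection{Characterizing Stable Solutions}\label{s-char}

For an edge $e$, let $F(e)$ be the set of all $z\in\R^2$ with $z\leq z'$ for some $z'\in C(e)$. Let $D(e)\subseteq F(e)$ be the set of points dominated by a point of $C(e)$. Both sets are closed downwards, and
\begin{equation}\label{e-dom}
\text{every point dominated by a point of $F(e)$ lies in $D(e)$.}
\end{equation}
For $y\in\R_+^N$ and $e=ij$ we write $y_e=(y(i),y(j))$. For $x\in\R^E$ we write $\deg_x(i)$ for the sum of $x$ over the edges at~$i$. We say that $x\in[0,1]^E$ is a \emph{support} of $y$ if
\begin{itemize}
\item[(S1)] $y_e\in F(e)$ whenever $x(e)>0$;
\item[(S2)] $y_e\notin D(e)$ whenever $x(e)<1$;
\item[(S3)] $\deg_x(i)\leq b(i)$ for every $i\in N$, with equality if $y(i)>0$.
\end{itemize}
We identify integral supports with $b$-matchings.

\begin{lemma}\label{l-support}
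If $(M,p)$ is stable, then $M$ is a support of $u_p$. Conversely, from an integral support $M$ of any vector $y$ we can compute a stable solution $(M,p)$ in polynomial time.
\end{lemma}

\begin{proof}
The first statement follows from the definitions. For the second, choose for each $e\in M$ a point of $C(e)$ that is at least $y_e$ and has the largest coordinate sum among such points. It exists by (S1), and it is undominated. By (S3) the resulting payoffs satisfy $u_p\geq y$. As $D(e)$ is closed downwards, (S2) shows that no edge blocks.\qed
\end{proof}

The counting argument in the next proof extends the decomposition lemma of Demange and Gale~\cite{DG85}. For the role of fractional solutions, compare~\cite{Ta91,AT14}.

\begin{theorem}\label{t-char}
Let $y\in\R^N_+$ have a support. Then $(G,b,C)$ has a stable solution if and only if $y$ has an integral support.
\end{theorem}

\begin{proof}
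The condition is sufficient by Lemma~\ref{l-support}. Now suppose that a stable solution exists, so that some $\tilde y$ has an integral support $\tilde x$. Let $x$ be a support of $y$, and put $z=x-\tilde x$. Partition $N$ into $N_>$, $N_<$ and $N_=$ according to whether $y(i)$ is larger than, smaller than or equal to $\tilde y(i)$.

Let $E_>$ consist of the edges with an end in $N_>$ and no end in $N_<$, and define $E_<$ symmetrically. For $e\in E_>$ the point $y_e$ dominates $\tilde y_e$. So $x(e)>0$ implies $\tilde x(e)=1$, by (S1), (\ref{e-dom}) and (S2). Hence $z\leq0$ on $E_>$, and likewise $z\geq0$ on $E_<$. By (S3) we have $\deg_z\geq0$ on $N_>$ and $\deg_z\leq0$ on $N_<$. Edges between $N_>$ and $N_<$ cancel in the following difference, so
\[
0\leq\sum_{i\in N_>}\deg_z(i)-\sum_{i\in N_<}\deg_z(i)
=\sum_{e\in E_>}|e\cap N_>|\,z(e)-\sum_{e\in E_<}|e\cap N_<|\,z(e)\leq0 .
\]
Thus $z=0$ on $E_>\cup E_<$ and $\deg_z=0$ on $N_>\cup N_<$.

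Let $B$ be the bipartite graph formed by the edges between $N_>$ and $N_<$. The restrictions of $x$ and $\tilde x$ to $B$ have the same degrees, which are therefore integers. By total unimodularity there is an integral vector $x'$ on $B$ with these degrees and with $\lfloor x\rfloor\leq x'\leq\lceil x\rceil$. Extend $x'$ by $\tilde x$ outside $B$.

Then $x'$ satisfies (S1) and (S2) for $y$. On $B\cup E_>\cup E_<$ this holds because $x'$ agrees with $x$ wherever $x$ is integral, and inside $N_=$ it holds because $y=\tilde y$ there. Finally, $\deg_{x'}=\deg_{\tilde x}$ everywhere, and this equals $\deg_x$ outside $N_=$. Hence (S3) holds too.\qed
\end{proof}

For SFP, conditions (S1)--(S3) are the complementary slackness conditions of the fractional $b$-matching problem. Theorem~\ref{t-char} then reduces to the characterization in~\cite{BKPW}.

\begin{lemma}\label{l-gadget}
Let $y$ have a support. Finding an integral support of $y$, or deciding that there is none, reduces to one $f$-factor problem in a simple graph of size $O(m)$.
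\end{lemma}

\begin{proof}
Let $E^+=\{e:y_e\in D(e)\}$ and $E^0=\{e:y_e\in F(e)\setminus D(e)\}$. Let $f(i)$ be $b(i)$ minus the number of edges of $E^+$ at $i$; then $f\geq0$, as $y$ has a support. An integral support consists of $E^+$ and a subset of $E^0$ that has at most $f(i)$ edges at each $i$, and exactly $f(i)$ if $y(i)>0$.

Take two copies of $(N,E^0)$, both with prescribed degrees $f$. For each $i$ with $y(i)=0$, join the two copies of $i$ by $f(i)$ new paths of three edges, whose inner vertices have prescribed degree~$1$. A factor of this graph restricts to a subset of the required kind in either copy. Conversely, such a subset, used in both copies, extends to a factor: on each path take either the middle edge or the two outer edges. The size is $O(m)$ because $\sum_i b(i)\leq2m$.\qed
\end{proof}

\subsection{Raising Prices in Affine Networks}\label{s-lift}

An \emph{affine network} is a loopless multigraph on a set $V$ of $\nu$ vertices in which each edge $uv$ carries a line $\pi(v)=a(uv)\pi(u)+c(uv)$, with rational coefficients and $a(uv)>0$. The opposite direction describes the same line, so $a(vu)=1/a(uv)$ and $c(vu)=-c(uv)/a(uv)$. For a \emph{price vector} $\pi\in\R^V$, the \emph{slack} of the arc $uv$ is
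\[
s_\pi(uv)=\pi(v)-a(uv)\pi(u)-c(uv).
\]
The arc is \emph{allowed} at $\pi$ if its slack is nonnegative, and \emph{tight} if its slack is zero. Every edge has an allowed direction, and it has two exactly when it is tight. An orientation \emph{fits} $\pi$ if all its arcs are allowed at $\pi$. A \emph{tight path} is a directed path of tight arcs, possibly of length zero.

\begin{theorem}\label{t-lift}
Suppose we are given an affine network, rational vectors $\pi_0\leq\theta$, and an orientation $O_0$ that fits $\pi_0$. In polynomial time we can find $\pi$ with $\pi_0\leq\pi\leq\theta$ and an orientation $O$ that fits $\pi$, such that
\begin{itemize}
\item[(i)] $O$ has the same out-degrees as $O_0$;
\item[(ii)] every vertex has a tight path in $O$ to a vertex $v$ with $\pi(v)=\theta(v)$.
\end{itemize}
Moreover, either $\pi=\pi_0$, or the encoding length of $\pi$ is polynomially bounded in that of the network and $\theta$.
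\end{theorem}

In the rest of this subsection all orientations of the network have the out-degrees of $O_0$. We call $\pi$ \emph{feasible} if one of them fits it. The \emph{gain} of a set of arcs is the product of their coefficients $a(uv)$. For feasible $\pi$, let $g(\pi)$ be the least gain of an orientation that fits $\pi$, and call an orientation \emph{best} for $\pi$ if it fits $\pi$ and has this gain. Given one fitting orientation, we find a best one by applying Lemma~\ref{l-orient} to the tight edges. Reversing a directed cycle of gain $\gamma$ divides the gain of an orientation by $\gamma^2$. Hence a best orientation has no tight cycle of gain greater than~$1$.

Put $\delta=1/(18\nu^2)$. For an orientation $O$ that fits $\pi$, we consider the vectors $d\geq0$ that satisfy the relaxed constraints
\begin{equation}\label{e-relax}
(1+\delta)\,d(v)\;\geq\;a(uv)\,d(u)-s_\pi(uv)\qquad\text{for all }uv\in O.
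\end{equation}
With $\delta=0$ these would say that $O$ fits $\pi+d$. The next two lemmas show that (\ref{e-relax}) captures every move that changes $g$ only slightly, and that a constant fraction of every solution of (\ref{e-relax}) can be realized.

\begin{lemma}\label{l-capture}
Let $\pi\leq\pi'$ be feasible and let $O$ be best for $\pi$. Then $g(\pi')\leq g(\pi)$. If $g(\pi')\geq g(\pi)/(1+\delta)$, then $d=\pi'-\pi$ satisfies (\ref{e-relax}).
\end{lemma}

\begin{proof}
Let $O'$ fit $\pi'$, and decompose the arcs of $O$ that are reversed in $O'$ into directed cycles. An arc $uv$ of such a cycle satisfies $s_\pi(uv)\geq0\geq s_{\pi'}(uv)$, so
\begin{equation}\label{e-cycle}
a(uv)\,d(u)\geq d(v).
\end{equation}
Hence, on each cycle, $d$ is either zero everywhere or positive everywhere. On cycles of the first kind the prices have not changed, so we may restore the directions of $O$ on them, and $O'$ still fits $\pi'$. We may thus assume that all cycles are of the second kind.

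The gain of a cycle equals the product of the ratios $a(uv)d(u)/d(v)$ over its arcs, and each ratio is at least $1$ by (\ref{e-cycle}). Let $\rho\geq1$ be the product of these ratios over all the cycles. Then $O'$ has gain $g(\pi)/\rho^2$, so $g(\pi')\leq g(\pi)/\rho^2\leq g(\pi)$.

If $g(\pi')\geq g(\pi)/(1+\delta)$, then $\rho\leq1+\delta$, so every single ratio is at most $1+\delta$. This gives (\ref{e-relax}) for the reversed arcs. The other arcs of $O$ are allowed at $\pi'$, so they satisfy (\ref{e-relax}) even with $\delta=0$.\qed
\end{proof}

\begin{lemma}\label{l-repair}
Let $O$ fit a rational vector $\pi$, and let $d\geq0$ be a rational vector that satisfies (\ref{e-relax}). In polynomial time we can find an orientation that fits some vector $\pi'$ with $\pi+\frac13d\leq\pi'\leq\pi+\frac23d$.
\end{lemma}

\begin{proof}
Let $Z=\{v:d(v)>0\}$. We look for $\pi'$ with $\pi'=\pi$ outside $Z$ and $\pi'(v)=\pi(v)+z(v)d(v)$ on $Z$, where $z$ lies in the cube
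\[
Q=\{z\in\R^Z:|z(v)-\tfrac12|\leq\nu\delta\text{ for all }v\in Z\}.
\]
As $\nu\delta\leq\frac16$, such a vector $\pi'$ lies in the required range.

\medskip
\noindent
{\it Arcs that need no repair.} Let $uv\in O$. If $d(u)=0$, then the slack of $uv$ can only grow. If $d(v)=0$, then (\ref{e-relax}) gives $s_\pi(uv)\geq a(uv)d(u)$. In both cases $uv$ is allowed for every $z\in Q$.

Now let $u,v\in Z$. Put $\sigma=s_\pi(uv)/d(v)$ and $\alpha=a(uv)d(u)/d(v)$. The slack of $uv$ at $\pi'$, divided by $d(v)$, is
\[
h_z(uv)=\sigma+z(v)-\alpha z(u).
\]
We have $\sigma\geq0$, and $\sigma\geq\alpha-1-\delta$ by (\ref{e-relax}). At the centre $z_0$ of $Q$ it follows that
\begin{equation}\label{e-centre}
h_{z_0}(uv)=\sigma+\tfrac12(1-\alpha)\;\geq\;\max\left\{-\tfrac12\delta,\ \tfrac12|\alpha-1|-\delta\right\}.
\end{equation}
Call the edge \emph{close} if $|\alpha-1|\leq1/(2\nu)$. If it is not close, then for all $z\in Q$,
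\[
h_z(uv)\geq\tfrac12|\alpha-1|-\delta-\nu\delta\,(2+|\alpha-1|)
\geq\tfrac13|\alpha-1|-3\nu\delta\geq0 .
\]
So we only need to reorient the close edges, keeping all out-degrees.

\medskip
\noindent
{\it Halving the error.} For a close edge with $uv\in O$, put $h_z(vu)=-h_z(uv)$. Then either direction is allowed exactly when its $h_z$-value is nonnegative. We say that a vector $z$ and an orientation $P$ of the close edges have \emph{error} at most $\varepsilon$ if $h_z\geq-\varepsilon$ on all arcs of $P$. By (\ref{e-centre}), $z_0$ and the restriction of $O$ have error at most $\delta/2$.

Suppose $z$ and $P$ have error at most $\varepsilon$. By Lemma~\ref{l-orient} we find an orientation $P'$ of the close edges, with the out-degrees of $P$, that maximizes the sum of $h_z$. No directed cycle of $P'$ has negative sum. Hence a shortest path computation gives $r\in\R^Z$ with
\begin{equation}\label{e-pot}
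h_z(uv)+r(v)-r(u)\geq0\qquad\text{for all }uv\in P'.
\end{equation}

We can achieve $0\leq r\leq\nu\varepsilon$ by a proximity argument of the kind used by Tardos~\cite{Ta85}. Suppose that two consecutive values of $r$ differ by more than $\varepsilon$, and let $X$ be the set of vertices above this gap. For an arc of $P$ that enters $X$, the left-hand side of (\ref{e-pot}) is positive, so this arc is not reversed in $P'$. As equally many arcs enter $X$ in $P$ and $P'$, all arcs of $P'$ that enter $X$ belong to $P$. We may therefore lower $r$ on $X$ until the gap is $\varepsilon$, and (\ref{e-pot}) remains true. We do this for each gap and then shift $r$ to have minimum~$0$.

For a close edge with $uv\in O$ we have
\[
h_{z+r}(uv)=h_z(uv)+r(v)-r(u)-(\alpha-1)r(u),
\]
and the last term has absolute value at most $\nu\varepsilon/(2\nu)$. Hence $z+r$ and $P'$ have error at most $\varepsilon/2$.

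\medskip
\noindent
{\it Rounding.} Repeat this step $k$ times, starting from $z_0$ and $\varepsilon=\delta/2$. Each coordinate of $z$ moves by at most $\nu\delta$ in total, so $z$ stays in $Q$. Each step multiplies a common denominator of all numbers by a fixed integer of polynomial length, so encoding lengths remain polynomial in $k$ and the input size.

Let $P$ be the final orientation. The final $z$ satisfies the linear system
\[
z\in Q,\qquad h_z(uv)\geq0\quad\text{for all }uv\in P
\]
up to an error of $2^{-k}$. The encoding length of this system is bounded independently of $k$. For a polynomially large $k$ it is therefore feasible, by Lemma~\ref{l-lp}(ii). We output $P$ together with the remaining arcs of $O$.\qed
\end{proof}

\medskip
\noindent
{\it Proof of Theorem~\ref{t-lift}.} Starting with $\pi=\pi_0$ and $O=O_0$, we repeat the following steps.
\begin{enumerate}
\item Replace $O$ by a best orientation for $\pi$. If (ii) holds, stop.
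\item Compute the greatest vector $d$ with $0\leq d\leq\theta-\pi$ that satisfies (\ref{e-relax}).
\item Replace $O$ by the orientation that Lemma~\ref{l-repair} gives for $d$. Replace $\pi$ by the greatest vector that is at most $\theta$ and that this orientation fits.
\end{enumerate}
The systems in Steps 2 and 3 are feasible and bounded above, and their solution sets are closed under coordinatewise maxima. So the greatest vectors exist, and we find them by maximizing the coordinate sum. The new price vector is at least $\pi+\frac13d$. It is a vertex of a polyhedron defined by lines of the network and by $\theta$. By Lemma~\ref{l-lp}(i), its encoding length has a polynomial bound that does not depend on the iteration. Thus each iteration takes polynomial time.

We claim that $d\neq0$ in Step~2. As (ii) fails, there is a non-empty set $X$ that no tight arc of $O$ leaves and on which $\pi<\theta$. For $v\in X$, let $r(v)\geq1$ be the largest gain of a tight path inside $X$ that ends in $v$, and put $r=0$ outside $X$. No tight cycle has gain greater than $1$, so $r(v)\geq a(uv)r(u)$ for every tight arc $uv\in O$. All other arcs of $O$ have positive slack. Hence a small positive multiple of $r$ is feasible in Step~2, which proves the claim.

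Let $\pi_1\leq\pi_2\leq\cdots$ be the price vectors produced by Step~3. They are distinct and have polynomial encoding length. Hence there is a polynomially bounded integer $T$ such that any two of them differ, in some coordinate, by more than $(\frac23)^{T-1}\|\theta-\pi_0\|_\infty$. We claim that
\begin{equation}\label{e-drop}
g(\pi_{k+T})<g(\pi_k)/(1+\delta)
\end{equation}
whenever $\pi_{k+T}$ exists. Suppose not, and let $k\leq l<k+T$. By the first part of Lemma~\ref{l-capture} we have $g(\pi_{k+T})\geq g(\pi_l)/(1+\delta)$. By the second part, $\pi_{k+T}-\pi_l$ is feasible in Step~2 of the iteration that starts from $\pi_l$. So that iteration has $d\geq\pi_{k+T}-\pi_l$, and
\[
\pi_{k+T}-\pi_{l+1}\leq\tfrac23\,(\pi_{k+T}-\pi_l).
\]
It follows that $\|\pi_{k+T}-\pi_{k+T-1}\|_\infty\leq(\frac23)^{T-1}\|\theta-\pi_0\|_\infty$, contrary to the choice of $T$.

If the network has encoding length $L$, then all gains lie between $2^{-L}$ and $2^L$. By (\ref{e-drop}) there are $O(TL/\delta)$ iterations.\qed

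\subsection{Finding Equilibria in Monotone Networks}\label{s-eq}

We now let the line of an edge depend on the prices. Consider a loopless multigraph on $V$ with nonnegative integers $\beta(v)$ whose sum is the number of edges. Each vertex $v$ has a finite list of disjoint compact intervals with rational ends, its \emph{cells}, and $\pi(v)$ must lie in one of them. For each edge $uv$ and each pair of cells of $u$ and $v$ we are given a rational line of positive slope. For prices in these two cells, this line determines as before which directions are allowed. We call this structure a \emph{monotone network} if, for both directions $uv$ of every edge and all price vectors $\pi,\pi'$, the following holds.
\begin{itemize}
\item[(M)] If $uv$ is allowed at $\pi$, $vu$ is allowed at $\pi'$, $\pi'(u)\leq\pi(u)$ and $\pi'(v)\geq\pi(v)$, then $\pi'(u)=\pi(u)$ and $\pi'(v)=\pi(v)$.
\end{itemize}
As every edge has an allowed direction, (M) implies that an allowed arc stays allowed when the price of its tail falls or the price of its head rises. A price vector is an \emph{equilibrium} if some orientation with out-degrees $\beta$ fits it.

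\begin{lemma}\label{l-lattice}
The coordinatewise maximum and minimum of two equilibria of a monotone network are equilibria.
\end{lemma}

\begin{proof}
Let $O$ and $O'$ have out-degrees $\beta$ and fit $\pi$ and $\pi'$, respectively. Let $X=\{v:\pi(v)>\pi'(v)\}$. By (M), no arc of $O$ that leaves $X$ is reversed in $O'$. As equally many arcs leave $X$ in both orientations, they agree on all edges between $X$ and $V\setminus X$.

Such a common arc is allowed at both $\pi$ and $\pi'$. The maximum agrees with one of these vectors at the tail and is at least as large at the head. The minimum agrees with one of them at the head and is at most as large at the tail. So the arc is allowed at the maximum and at the minimum. Using $O$ inside $X$ and $O'$ elsewhere therefore gives an orientation with out-degrees $\beta$ that fits the maximum. For the minimum, exchange the roles of $O$ and $O'$.\qed
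\end{proof}

\begin{theorem}\label{t-eq}
In polynomial time we can find an equilibrium of a monotone network together with a fitting orientation with out-degrees $\beta$, or decide that there is no equilibrium.
\end{theorem}

\begin{proof}
We may assume that every vertex has a cell. We keep a current cell $[\ell(v),\theta(v)]$ for each $v$, initially the lowest one, and maintain the invariant that every equilibrium is at least $\ell$. The current cells define an affine network. Given an orientation, call $v$ a \emph{surplus} vertex if its out-degree exceeds $\beta(v)$, and a \emph{deficit} vertex if its out-degree is less than $\beta(v)$.

A \emph{round} starts with $\pi=\ell$ and any orientation $O$ that fits $\ell$. It repeats the following steps.
\begin{enumerate}
\item If $O$ has out-degrees $\beta$, output $\pi$ and $O$ and stop.
\item Update $\pi$ and $O$ by Theorem~\ref{t-lift}, with upper bound $\ell(v)$ at deficit vertices and $\theta(v)$ at all other vertices.
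\item Choose a surplus vertex $v$. If it has a tight path to a deficit vertex, reverse this path and return to Step~1.
\item Otherwise, reverse a tight path from $v$ to a vertex $v^*$ with $\pi(v^*)=\theta(v^*)$, and end the round.
\end{enumerate}
Reversing a tight path keeps the orientation fitting. No step creates a new deficit vertex, so deficit vertices always have price $\ell$, and the call in Step~2 is legitimate. The path in Step~4 exists by Theorem~\ref{t-lift}(ii). Each reversal in Step~3 reduces the total surplus, so a round takes polynomial time.

Suppose a round ends in Step~4. Then $v^*$ is a surplus vertex. It has no tight path to a deficit vertex, because the reversal took place inside the set of vertices that were reachable from $v$ by tight paths. We claim that every equilibrium $\pi'$ satisfies $\pi'(v^*)>\theta(v^*)$.

Let $O'$ have out-degrees $\beta$ and fit $\pi'$. Consider the digraph formed by the arcs of $O$ that are reversed in $O'$. In it, out-degree exceeds in-degree exactly at the surplus vertices, and in-degree exceeds out-degree exactly at the deficit vertices. So it contains a directed path from $v^*$ to a deficit vertex $t$. For an arc $uv$ of this path, (M) shows that
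\[
\pi'(u)\leq\pi(u)\quad\Longrightarrow\quad
\pi'(v)<\pi(v)\ \text{ or }\ \bigl(\pi'(u),\pi'(v)\bigr)=\bigl(\pi(u),\pi(v)\bigr).
\]
Suppose that $\pi'(v^*)\leq\theta(v^*)=\pi(v^*)$. Then $\pi'\leq\pi$ along the whole path, and once the inequality is strict it remains so. But $\pi'(t)\geq\ell(t)=\pi(t)$ by the invariant. Hence $\pi'=\pi$ along the path. Both directions of each of its edges are then allowed at $\pi$, so the path is tight. This contradiction proves the claim.

If $v^*$ has no higher cell, we report that there is no equilibrium. Otherwise we move $v^*$ to its next cell, which preserves the invariant, and start a new round. The number of rounds is at most the total number of cells.\qed
\end{proof}

\subsection{Solving SFM Efficiently}\label{s-solve}

Let $(G,b,C)$ be a menu game, and let $K\geq1$ be an integer upper bound, of polynomial encoding length, on all coordinates in the menus. A finite set $\Gamma\subseteq[0,K]$ that contains $0$ and $K$ partitions $[0,K]$ into \emph{pieces}, namely the points of $\Gamma$ and the open intervals between consecutive points.

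\begin{lemma}\label{l-pieces}
In polynomial time we can compute such a set $\Gamma$ and, for each edge $e$ and all pieces $I,J$, rationals $a>0$ and $w$ such that for all $(s,t)\in I\times J$,
\[
(s,t)\in F(e)\iff as+t\leq w,\qquad (s,t)\in D(e)\iff as+t<w .
\]
\end{lemma}

\begin{proof}
For $s\geq0$ let $\varphi_e(s)=\max\{t:(s,t)\in F(e)\}$, with $\max\emptyset=-\infty$. This function is non-increasing. It is the upper envelope of at most two segments for each segment of $C(e)$, so we can compute its affine parts in polynomial time. Let $\Gamma$ consist of $0$, $K$, all breakpoints and discontinuities of the functions $\varphi_e$, and all finite values that they take on intervals where they are constant.

Call $s$ \emph{flat} if $\varphi_e$ is constant on $[s,s']$ for some $s'>s$. Then $(s,t)\in F(e)$ if and only if $t\leq\varphi_e(s)$. Moreover, $(s,t)\in D(e)$ if and only if $t<\varphi_e(s)$, or $t=\varphi_e(s)$ and $s$ is flat.

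Either all points of $I$ are flat or none is. In the first case $\varphi_e$ has a constant value in $\Gamma\cup\{-\infty\}$ on $I$. Then $I\times J$ is contained in $D(e)$ or disjoint from $F(e)$, and we take $a=1$ with $w=2K+1$ or $w=-1$, respectively. In the second case $\varphi_e$ agrees on $I$ with a function $w-as$ with $a>0$.\qed
\end{proof}

We can now prove our main result.

\begin{theorem}\label{t-main}
\emph{SFM} can be solved in polynomial time.
\end{theorem}

\begin{proof}
We proceed in four steps.

\medskip
\noindent
{\it Step 1: closing the pieces.} Fix a $b$-matching $M$ and a piece for each player. Among the vectors $y$ in these pieces, (S3) holds for all or for none. By Lemma~\ref{l-pieces}, (S1) and (S2) are non-strict linear inequalities in $y$. So the vectors in these pieces with support $M$ are described by a linear system of polynomial size, whose only strict inequalities come from the ends of the open pieces.

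By Lemma~\ref{l-lp}(iii) we can compute a rational $\varepsilon>0$, the same for all these systems, such that each feasible one has a solution that stays at distance at least $\varepsilon$ from these ends. We also choose $\varepsilon$ smaller than half the length of every open piece. Replace each open piece $(\alpha,\alpha')$ by $[\alpha+\varepsilon,\alpha'-\varepsilon]$. Call these intervals and the points of $\Gamma$ \emph{cells}, and let $Y$ be their union. Distinct cells are at distance at least $\varepsilon$. By Lemma~\ref{l-support}, if the game has a stable solution, then some vector in $Y^N$ has an integral support.

\medskip
\noindent
{\it Step 2: the network.} The \emph{duplicated game} has two copies $i^+$ and $i^-$ of each player $i$, both of capacity $b(i)$. For each edge $ij$ it has the edges $i^+j^-$ and $i^-j^+$, both with menu $C(ij)$. We form a multigraph from it by adding a vertex $o$, joined by $b(i)$ parallel edges to $i^+$ and by $b(i)$ parallel edges to $i^-$, for each~$i$.

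Given closed intervals $R=(R_i)_{i\in N}$, we define a network $H(R)$ on this multigraph. Its price vectors have the form
\[
\pi(o)=0,\qquad\pi(i^+)=y^+(i),\qquad\pi(i^-)=-y^-(i),\qquad y^+(i),y^-(i)\in Y\cap R_i ,
\]
with the cells inherited from $Y$. The arc $i^+j^-$ is allowed if $(y^+(i),y^-(j))\in F(ij)$, and the arc $j^-i^+$ is allowed if this point is not in $D(ij)$. An arc $uv$ incident with $o$ is allowed if $\pi(v)\geq\pi(u)$. By Lemma~\ref{l-pieces}, on each pair of cells these rules are given by a line of positive slope. Condition (M) follows from (\ref{e-dom}). We choose $\beta$ to prescribe out-degree $b(i)$ at $i^+$, in-degree $b(i)$ at $i^-$, and out-degree $\sum_ib(i)$ at $o$.

Then $\pi$ is an equilibrium if and only if $(y^+,y^-)$ has an integral support in the duplicated game. Indeed, the edges of the support are those oriented from the $+$ side to the $-$ side. Arcs $i^+o$ and $oi^-$ represent unused capacity, and they are allowed exactly when $y^+(i)=0$ and $y^-(i)=0$, respectively. Their opposite arcs are always allowed. The out-degree of $o$ is correct because both sides have the same total unused capacity.

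Let $\bar\pi$ be obtained from $\pi$ by exchanging $y^+$ and $y^-$. The map $\pi\mapsto\bar\pi$ sends equilibria to equilibria and reverses the coordinatewise order. We call $\pi$ \emph{symmetric} if $\bar\pi=\pi$.

\medskip
\noindent
{\it Step 3: bisection.} We start with $R_i=[0,K]$ for all $i$ and maintain the following invariant: if the game has a stable solution, then $H(R)$ has a symmetric equilibrium. It holds initially by Step~1.

Choose a player $i$ and split $R_i$ at its midpoint into two closed halves. Apply Theorem~\ref{t-eq} to the two resulting networks. If neither has an equilibrium, then $H(R)$ has no symmetric equilibrium, and we report that there is no stable solution. Otherwise we replace $R$ by one of the two new families, say $R'$, for which we have found an equilibrium $\pi$.

To check the invariant, let $\pi^*$ be a symmetric equilibrium of $H(R)$. The coordinatewise median
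\[
\mu=\max\{\min(\pi^*,\pi),\ \min(\pi^*,\bar\pi),\ \min(\pi,\bar\pi)\}
\]
is an equilibrium of $H(R)$ by Lemma~\ref{l-lattice}. Exchanging $y^+$ and $y^-$ commutes with taking medians and only permutes $\pi^*,\pi,\bar\pi$, so $\mu$ is symmetric. Each coordinate of $\mu$ lies between the corresponding coordinates of $\pi$ and $\bar\pi$. Hence $\mu$ is an equilibrium of $H(R')$.

We continue until all intervals $R_i$ have length less than $\eta$, where $\eta\leq\varepsilon$ is a positive number of polynomial encoding length that is fixed below. This takes polynomially many bisections.

\medskip
\noindent
{\it Step 4: rounding.} Let $(y^+,y^-)$ be the last equilibrium found, and let $\hat x$ be its integral support in the duplicated game. As $\eta\leq\varepsilon$, the numbers $y^+(i)$ and $y^-(i)$ lie in the same cell $I_i$ of $Y$. Put
\[
x(ij)=\tfrac12\bigl(\hat x(i^+j^-)+\hat x(i^-j^+)\bigr).
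\]
Then $\deg_x(i)\leq b(i)$, with equality unless $I_i=\{0\}$.

Consider the linear system in $y$ that consists of the conditions $y(i)\in I_i$ and of (S1) and (S2) for $x$, written as in Lemma~\ref{l-pieces}. The vector $y^+$ satisfies the conditions $y(i)\in I_i$. Each of the other inequalities, say for the edge $ij$, is satisfied by $(y^+(i),y^-(j))$ or by $(y^-(i),y^+(j))$. So $y^+$ violates it by at most $\eta$ times the largest absolute value of a coefficient. The encoding length of the system has a polynomial bound that does not depend on $\eta$. By Lemma~\ref{l-lp}(ii) we can therefore fix $\eta$ in advance so that the system is feasible.

We compute a solution $y$, of which $x$ is then a support. By Lemmas~\ref{l-gadget} and~\ref{l-factor} we test whether $y$ has an integral support. If it does, Lemma~\ref{l-support} yields a stable solution. If it does not, there is no stable solution, by Theorem~\ref{t-char}.\qed
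\end{proof}

\section{The Case of Free Payments}\label{s-sfp}

For SFP, one minimum cost flow computation produces a vector that has a support. By Theorem~\ref{t-char}, the rest is an unweighted problem, so the weighted non-bipartite matching computation of~\cite{BKPW} can be avoided. The speed of the following algorithm comes from the results quoted in Lemmas~\ref{l-factor} and~\ref{l-flow}.

\begin{theorem}\label{t-sfp}
For integer values $w(e)\leq W$, where $W\geq2$, \emph{SFP} can be solved in expected time $m^{1+o(1)}\log W$ with success probability at least $2/3$.
\end{theorem}

\begin{proof}
Form a digraph with arcs $oi^+$ and $i^-o$ of capacity $b(i)$ and cost $0$ for each player $i$, and arcs $i^+j^-$ and $j^+i^-$ of capacity $1$ and cost $-w(ij)$ for each edge $ij$. Compute a circulation and potentials $\pi$ by Lemma~\ref{l-flow}, normalized so that $\pi(o)=0$. Put $y^+(i)=\max\{\pi(i^+),0\}$ and $y^-(i)=\max\{-\pi(i^-),0\}$.

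If the arc $i^+j^-$ carries flow, then $\pi(i^+)\geq0\geq\pi(j^-)$ and $y^+(i)+y^-(j)\leq w(ij)$. If it does not, then $y^+(i)+y^-(j)\geq\pi(i^+)-\pi(j^-)\geq w(ij)$. If $y^+(i)>0$, then $oi^+$ is full, and if $y^-(i)>0$, then $i^-o$ is full. So the circulation gives a support of $(y^+,y^-)$ in the duplicated game.

By complementary slackness, these are optimal primal and dual solutions of the fractional $b$-matching problem of the duplicated game. So are the solutions obtained by exchanging the two sides, and hence so are the averages. The averages are symmetric and again satisfy complementary slackness. Thus $y=\frac12(y^++y^-)$ has a support in the original game.

We now look for an integral support $M$ of $y$, using Lemma~\ref{l-gadget} and the randomized algorithm of Lemma~\ref{l-factor}. If there is none, then there is no stable solution, by Theorem~\ref{t-char}. Otherwise put $p(i,j)=y(i)+\frac12(w(ij)-y(i)-y(j))$ for $ij\in M$. Then $u_p\geq y$, so $(M,p)$ is stable.\qed
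\end{proof}

The use of a non-bipartite matching algorithm cannot be avoided. Suppose that $b\equiv1$ and $w\equiv1$. If $G$ has a perfect matching, then equal payoffs make it stable. Moreover, every stable solution has a matching of maximum size~\cite{BKPW}. Hence any algorithm for SFP finds a perfect matching whenever there is one.

\section{Future Work}\label{s-con}

The algorithm of Theorem~\ref{t-main} is only weakly polynomial, and we have made no attempt to optimize its exponent. For SFP, the algorithm of~\cite{BKPW} is strongly polynomial. Is there a strongly polynomial algorithm for SFM? The main obstacle is Theorem~\ref{t-lift}, whose iteration bound depends on the encoding length of the slopes and prices.

The proof of Theorem~\ref{t-char} uses only property~(\ref{e-dom}), so the characterization holds for all compact menus. It would be interesting to know for which curved menus it also leads to an efficient algorithm. Finally, our players compare contracts one at a time. We do not know how far Theorem~\ref{t-main} extends to the discrete concave valuations that Fujishige and Tamura~\cite{FT07} allow in bipartite markets.

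\end{document}
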